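# A Short Proof of the Continuous Limit Theorem for Discrete Riemann Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Mercat's theorem that a limit of discrete holomorphic functions, on finer and finer semi-critical maps of a Riemann surface, is holomorphic. The idea is to replace the contour of Morera's theorem by a test function. The Leibniz rule on a single face, summed over the faces, then yields the weak Cauchy-Riemann equation. No function is interpolated and no path is discretised. One more identity removes the hypothesis on the angles.

**Contents**

1. Introduction
2. Discrete Holomorphic Functions
3. Continuous Limit
4. Degenerate Faces

## 1. Introduction

We present an elementary proof of the continuous limit theorem, stated as the main theorem of Mercat's paper [M, Sect. 3.2, Theorem 3]. The results of that paper on Dirac spinors are not considered here.

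In Mercat's theory, a flat surface is tiled by quadrilaterals $(x,y,x',y')$ with orthogonal diagonals. A function on the vertices is *discrete holomorphic* when its difference quotients along the two diagonals of every tile agree:
$$\frac{f(x')-f(x)}{x'-x}=\frac{f(y')-f(y)}{y'-y}.$$
The theorem justifies the name: if the tiles shrink and their angles do not degenerate, a limit of such functions is holomorphic.

The original proof aims at Morera's theorem. The functions are extended harmonically into the faces and controlled by the maximum principle. A given loop is replaced by a path of edges, whose length is bounded through an extremal problem on quadrilaterals. The two contour integrals are then compared by smoothing the limit and estimating the area between the paths. Cimasoni follows the same plan on bipartite isoradial graphs [C, Theorem 2.5].

Chelkak, Laslier and Russkikh identify limits of discrete holomorphic functions in the wider setting of t-embeddings [CLR, Proposition 6.15]. Their argument is brief once t-embeddings, origami maps and a closed form built from them are available. As Binder and Pechersky point out, it covers tilings with orthogonal diagonals through the correspondence of [CLR, Sect. 8.1], with no condition on the angles. The latter authors also give a direct proof for such tilings, assuming locally bounded Dirichlet energies [BP, Sect. 4].

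Our proof needs none of these constructions. We multiply the discrete function by a smooth, compactly supported $\varphi$ and integrate the product around each face. These integrals add up to zero, since every edge is run in both directions. By the Leibniz rule, the integral around a face $Q$ is $2i\iint_Q f\,\bar\partial\varphi$, where $f$ is the limit, up to an error which is small compared with the area of $Q$. Hence $\iint f\,\bar\partial\varphi=0$. The gain is that the errors are weighted by areas, whose sum is bounded automatically, whereas along a contour they are weighted by lengths.

Passing to the limit against a test function is an old method for difference equations, see [CFL] and especially the Lax-Wendroff theorem [LW]. On quadrilateral lattices, Skopenkov [S] and Werness [W] use Weyl's lemma to show that limits of discrete *harmonic* functions are harmonic. We apply the method directly to the first order equation. The discrete contour integral, and its reading as a discrete $\bar\partial$, are standard [D, M, C, BG].

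In Sect. 2, we recall the definitions and the discrete Stokes formula. In Sect. 3, we state and prove the theorem. Sect. 4, which that proof does not need, removes the angle condition. No result of the papers cited above is assumed.

## 2. Discrete Holomorphic Functions

### 2.1. Semi-critical maps

Let $\Sigma$ be a Riemann surface, compact or not, with a compatible flat metric having conic singularities on a discrete set $P$. The orientation preserving local isometries from $\Sigma\setminus P$ to $\mathbb C$ are holomorphic charts, called **flat coordinates**.

Let $\Lambda=\Gamma\sqcup\Gamma^*$ be a pair of dual, locally finite cellular decompositions of $\Sigma$, with set of vertices $\Lambda_0=\Gamma_0\sqcup\Gamma_0^*$. An edge $(x,x')$ of $\Gamma$ and its dual $(y,y')$ are the diagonals of a quadrilateral $(x,y,x',y')$. These quadrilaterals, which we take closed, are the faces of a decomposition $\diamondsuit$ of $\Sigma$.

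**Definition 1.** The map $\Lambda$ is **semi-critical** if $P\subset\Lambda_0$ and each face of $\diamondsuit$ is realised, isometrically and with its orientation, as a Euclidean quadrilateral whose diagonals
$$a:=x'-x,\qquad b:=y'-y$$
satisfy $b=i\rho a$ for some $\rho>0$ depending on the face. The supremum of the lengths of the edges of $\diamondsuit$ is denoted by $\delta(\Lambda)$.

Faces need not be convex. An inner diagonal cuts a face into two triangles, so its diameter is at most $4\delta(\Lambda)$. The area $|Q|$ of a face $Q$ satisfies
$$|ab|=2|Q|,\qquad \bar ab-a\bar b=4i|Q|. \tag{2.1}$$

For a function $g$ on $\Lambda_0$, we set on each face
$$Dg:=\frac{g(x')-g(x)}{a},\qquad D^*g:=\frac{g(y')-g(y)}{b}.$$

**Definition 2.** The function $g$ is **discrete holomorphic** if $Dg=D^*g$ on every face.

This reads $g(y')-g(y)=i\rho\,\bigl(g(x')-g(x)\bigr)$ with $\rho=|b|/|a|$, which is the Cauchy-Riemann equation of [M].

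### 2.2. Stokes formula

**Lemma 1.** *Let $g,h$ be functions on $\Lambda_0$, with $g$ of finite support. Then*
$$\sum_{Q}\Bigl[\bigl(g(x')-g(x)\bigr)\bigl(h(y')-h(y)\bigr)-\bigl(g(y')-g(y)\bigr)\bigl(h(x')-h(x)\bigr)\Bigr]=0 .$$

The bracket is the sum of $\bigl(g(v)+g(w)\bigr)\bigl(h(w)-h(v)\bigr)$ over the four positively oriented sides $(v,w)$ of $Q$. This expression is antisymmetric in $v,w$, and each edge of $\diamondsuit$ occurs once in each direction. $\square$

Only the faces with a vertex in the support of $g$ contribute. If they all lie in the domain of a flat coordinate $z$, we may take $h=z$ there and obtain
$$\sum_Q ab\,(Dg-D^*g)=0. \tag{2.2}$$

## 3. Continuous Limit

**Theorem 1** (Mercat). *Let $({}^k\Lambda)_{k\in\mathbb N}$ be semi-critical maps of $\Sigma$ for one flat metric with conic singularities. Suppose that $\delta_k:=\delta({}^k\Lambda)\to0$ and that, for some $\eta>0$, all the angles of all the faces lie in $[\eta,2\pi-\eta]$.*

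*Let $f_k$ be discrete holomorphic on ${}^k\Lambda$, and let $f:\Sigma\to\mathbb C$ be such that $f_k(v_k)\to f(p)$ whenever vertices $v_k\in{}^k\Lambda_0$ converge to a point $p\in\Sigma$. Then $f$ is holomorphic on $\Sigma$.*

We use two classical facts of analysis and include their proofs. The first is a version on the vertices of [M, Lemma 2], and does not involve the angles.

**Lemma 2.** *The function $f$ is continuous, and $\sup_{K\cap{}^k\Lambda_0}|f_k-f|\to0$ for every compact set $K\subset\Sigma$.*

Since $\delta_k\to0$, every point is the limit of a sequence of vertices $v_k\in{}^k\Lambda_0$. Fix $p\in\Sigma$ and $\epsilon>0$. There is an open neighbourhood $V$ of $p$ such that
$$|f_k-f(p)|\le\epsilon\quad\text{on }V\cap{}^k\Lambda_0,\text{ for all large }k.$$
Otherwise, along a subsequence of indices, vertices violating this inequality would tend to $p$. Completing them to a full sequence tending to $p$ would contradict the hypothesis.

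Letting vertices tend to any $q\in V$ gives $|f(q)-f(p)|\le\epsilon$. So $f$ is continuous at $p$, and $|f_k-f|\le2\epsilon$ on $V\cap{}^k\Lambda_0$ for large $k$. Finitely many such $V$ cover $K$. $\square$

We write $\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial\bar z$. Double integrals are taken with respect to area.

**Lemma 3** (Weyl). *A continuous function $f$ on an open set $U\subset\mathbb C$ is holomorphic if $\iint_U f\,\bar\partial\varphi=0$ for every $\varphi\in C_c^\infty(U)$.*

Taking for $\varphi$ the translates of a mollifier shows that the mollifications of $f$ satisfy the Cauchy-Riemann equation. They converge to $f$ uniformly on compact sets. $\square$

*Proof of Theorem 1.* Let $U$ be an open disc, relatively compact in the domain of a flat coordinate $z$. Let $\varphi\in C_c^\infty(U)$, with Lipschitz constant $L$. Denote by $\mathcal F_k$ the set of faces of ${}^k\diamondsuit$ which meet the support of $\varphi$. For large $k$ they lie in $U$, so their total area is at most $|U|$.

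Let $Q=(x,y,x',y')\in\mathcal F_k$ and $p\in Q$. Below, $o(1)$ tends to zero as $k\to\infty$, uniformly in $Q$ and $p$. By Lemma 2 and the uniform continuity of $f$ on $\overline U$,
$$f_k(v)=f(p)+o(1)\quad\text{at each vertex $v$ of }Q. \tag{3.1}$$
Averaging the differential of $\varphi$ along each diagonal gives
$$D\varphi=\partial\varphi(p)+\frac{\bar a}{a}\,\bar\partial\varphi(p)+o(1),\qquad
D^*\varphi=\partial\varphi(p)+\frac{\bar b}{b}\,\bar\partial\varphi(p)+o(1). \tag{3.2}$$

The Leibniz rule reads $D(\varphi f_k)=f_k(x')D\varphi+\varphi(x)Df_k$, and likewise for $D^*$. As $Df_k=D^*f_k$,
$$D(\varphi f_k)-D^*(\varphi f_k)=f_k(x')\,D\varphi-f_k(y')\,D^*\varphi+\bigl(\varphi(x)-\varphi(y)\bigr)Df_k. \tag{3.3}$$

The last term is negligible. Indeed, put $r=|x-y|$ and $s=|x'-y|$. We have $\eta\le\pi/2$, since the four angles add up to $2\pi$, and the cosine of the angle at $y$ is at most $\cos\eta$. Hence
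$$|a|^2\ge r^2+s^2-2rs\cos\eta\ge r^2\sin^2\eta,$$
and by (3.1),
$$\bigl|\bigl(\varphi(x)-\varphi(y)\bigr)Df_k\bigr|\le\frac{L}{\sin\eta}\,|f_k(x')-f_k(x)|=o(1). \tag{3.4}$$

Multiply (3.3) by $ab$ and insert (3.1), (3.2) and (3.4). The terms in $\partial\varphi(p)$ cancel, and (2.1) leaves
$$ab\,\bigl(D(\varphi f_k)-D^*(\varphi f_k)\bigr)=4i\,|Q|\,\bigl(f(p)\,\bar\partial\varphi(p)+o(1)\bigr).$$
Average over $p\in Q$ and sum over $Q\in\mathcal F_k$. The left-hand sides add up to zero, by (2.2) with $g=\varphi f_k$. The errors add up to $|U|\,o(1)$. Letting $k\to\infty$, we get
$$\iint_U f\,\bar\partial\varphi=0.$$

By Lemma 3, $f$ is holomorphic on $U$, hence on $\Sigma\setminus P$. As $f$ is continuous on $\Sigma$, the isolated singularities at the points of $P$ are removable. $\square$

**Remark 1.** Orthogonality served only to bound $|ab|$ by a multiple of $|Q|$. For any positively oriented quadrilateral whose diagonals make an angle $\vartheta$, the second identity of (2.1) still holds, and $|ab|=2|Q|/\sin\vartheta$. So the same proof gives Theorem 1 for the non-orthogonal quadrilateral maps of [S, BG], with holomorphy as in Definition 2, provided $\sin\vartheta$ is bounded away from zero.

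## 4. Degenerate Faces

The angles entered only in (3.4). A discrete form of Caccioppoli's classical inequality can replace that estimate. This gives a direct proof of the following statement, known through [CLR], without the hypothesis on energies made in [BP].

**Theorem 2.** *Theorem 1 holds with no assumption on the angles.*

*Proof.* We keep the notation of Sect. 3. It is enough to show that the total contribution of the last term of (3.3),
$$R_k:=\sum_{Q\in\mathcal F_k}ab\,\bigl(\varphi(x)-\varphi(y)\bigr)Df_k,$$
tends to zero. By (2.1) and the Cauchy-Schwarz inequality,
$$|R_k|\le 2L\,\delta_k\sqrt{|U|\,E_k},\qquad E_k:=\sum_{Q\in\mathcal F_k}|Q|\,|Df_k|^2 .$$
We show that $E_k$ is bounded.

Choose a real $\psi\in C_c^\infty(U)$, equal to $1$ near the support of $\varphi$, with Lipschitz constant $L'$. For large $k$, we have $\psi=1$ on the faces in $\mathcal F_k$, and all the faces meeting the support of $\psi$ lie in $U$. The sums below run over the latter faces.

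Apply Lemma 1 with $h=f_k$, and with $g=\psi^2\bar f_k$ on $\Gamma_0$ and $g=0$ on $\Gamma_0^*$. By the Cauchy-Riemann equation,
$$\sum_Q\rho\,\bigl(g(x')-g(x)\bigr)\bigl(f_k(x')-f_k(x)\bigr)=0. \tag{4.1}$$
For real $t,t'$ and complex $w,w'$, expanding both sides shows that
$$\operatorname{Re}\bigl[(t'^2\,\overline{w'}-t^2\,\overline w)(w'-w)\bigr]=|t'w'-tw|^2-(t'-t)^2\operatorname{Re}(w\,\overline{w'}).$$
Let $t,t'$ be the values of $\psi$, and $w,w'$ those of $f_k$, at $x,x'$. Since $\rho|a|^2=2|Q|$, the real part of (4.1) is the equality in
$$E_k\le\sum_Q|Q|\,|D(\psi f_k)|^2=\sum_Q|Q|\,|D\psi|^2\operatorname{Re}\bigl(f_k(x)\overline{f_k(x')}\bigr)\le L'^2\,|U|\sup_{\overline U\cap{}^k\Lambda_0}|f_k|^2 .$$
The right-hand side is bounded by Lemma 2, so $R_k=O(\delta_k)$. $\square$
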